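\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Improved upper bounds for general position subsets\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\alpha_d(N)$ be the number of points in general position that can always be selected from $N$ points of $\mathbb{R}^d$ of which at most $d+1$ lie on any hyperplane. Suk and Zeng proved that $\alpha_d(N)\leq N^{\frac12+\frac1{2d}+o(1)}$ for odd $d\geq 3$ and $\alpha_d(N)\leq N^{\frac12+\frac1{d-1}+o(1)}$ for even $d\geq 4$. We lower the exponent to $\frac59$ for $d=3$, and to $\frac12+\frac{d}{2(d^2-2d+2)}$ for every even $d\geq 4$. For odd $d\geq5$ we keep their exponent and replace the factor $N^{o(1)}$ by $O(\log^2N)$. We also answer a question of Suk and Zeng, by showing that the exponent can drop below $\frac12$ when one more point is allowed on each hyperplane.
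\end{abstract}

\section{Introduction}

Points in $\mathbb{R}^d$ are in \emph{general position} when every hyperplane contains at most $d$ of them. Suppose that a set of $N$ points misses this condition by one, so that every hyperplane contains at most $d+1$ of its points. We write $\alpha_d(N)$ for the number of points in general position that can always be selected from such a set.

The planar case goes back to Erd\H os \cite{Erdos}. F\"uredi \cite{Furedi} proved that $\alpha_2(N)$ is $\Omega(\sqrt{N\log N})$ and $o(N)$. The first power saving, $\alpha_2(N)\leq N^{5/6+o(1)}$, is due to Balogh and Solymosi \cite{BS}, who applied the hypergraph container method \cite{BMS,ST} to a random subset of a grid. Roche-Newton \cite{RN} recently reached the exponent $4/5$ in a dual problem for lines, but his examples have large parallel classes and give no bound on $\alpha_2(N)$.

For $d\geq 3$, Cardinal, T\'oth and Wood \cite{CTW} gave the lower bound $\Omega((N\log N)^{1/d})$, and Mili\'cevi\'c \cite{Mil} gave the upper bound $o(N)$. Suk and Zeng \cite{SZ} then extended the approach of Balogh and Solymosi to obtain
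\begin{equation}\label{eq:SZ}
\alpha_d(N)\leq N^{\frac12+\frac1{2d}+o(1)}\ \text{ for odd $d$},\qquad
\alpha_d(N)\leq N^{\frac12+\frac1{d-1}+o(1)}\ \text{ for even $d$}.
\end{equation}
To our knowledge these are still the best upper bounds. We improve them as follows.

\begin{theorem}\label{main}
Fix an integer $d\geq3$.
\begin{itemize}
\item[(a)] If $d=3$, then $\alpha_d(N)=O(N^{5/9})$.
\item[(b)] If $d$ is even, then $\alpha_d(N)=O\big(N^{\frac12+\frac{d}{2(d^2-2d+2)}}\log^2N\big)$.
\item[(c)] If $d\geq5$ is odd, then $\alpha_d(N)=O\big(N^{\frac12+\frac1{2d}}\log^2N\big)$.
\end{itemize}
\end{theorem}

\noindent For $d=3,4,6,8$, the exponents $\frac23,\frac56,\frac7{10},\frac9{14}$ in \eqref{eq:SZ} become $\frac59,\frac7{10},\frac8{13},\frac{29}{50}$. The exponent in (b) is $\frac12+\frac1{2d}+O(d^{-2})$, so the two parities now agree up to $O(d^{-2})$. Part (c) improves only the factor $N^{o(1)}$, and we do not obtain a smaller exponent for odd $d\geq 5$.

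Parts (b) and (c) follow the scheme of \cite{BS,SZ}. For even $d$, Suk and Zeng work with $d$ points on a $(d-2)$-flat, because their supersaturation lemma needs an even number of points. We work with $d+1$ points, using a supersaturation lemma for an equation with an odd number of variables. Part (a) needs a different construction, since random subsets of a grid of fixed dimension do not beat the exponent $2/3$ (see Section~\ref{sec:remarks}). We sample instead from the product of a grid and a Boolean cube of growing dimension. The cube has many parallelograms but no five coplanar points, and this allows a larger sample.

More generally, let $\alpha_{d,s}(N)$ be defined in the same way for sets with at most $d+s-1$ points on any hyperplane, so that $\alpha_{d,2}=\alpha_d$. Suk and Zeng showed that $\alpha_{d,s}(N)\leq N^{1/2+o(1)}$ when $d$ is odd and $ds+2>2d+2s$, or $d$ is even and $ds+2>2d+3s$. They asked whether $\alpha_{d,s}(N)=o(N^{1/2})$ for some fixed $d,s\geq3$ \cite[Problem~6.1]{SZ}. The answer is yes. It follows quickly from a theorem of Dellamonica, Kohayakawa, Lee, R\"odl and Samotij \cite{DKLRS} on $B_h$-sets.

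\begin{theorem}\label{second}
Fix integers $d\geq3$ and $s\geq2$, and let $h=\lfloor (d+1)/2\rfloor$. Then
\begin{equation*}
\alpha_{d,s}(N)\leq N^{\gamma+o(1)},\qquad\text{where}\quad \gamma=\max\left\{\frac{d+s-1}{(2h-1)s},\ \frac1h\right\}.
\end{equation*}
\end{theorem}

\noindent For instance, $\alpha_{5,3}(N)\leq N^{7/15+o(1)}$. If $d\geq5$, then $\gamma<1/2$ throughout the range treated by Suk and Zeng. If $s\geq d+2$, then $\gamma=1/h$, which is close to twice the exponent in the greedy lower bound $\Omega(N^{1/d})$. The same quantity $h$ occurs in the recent lower bound of Chen, Ge and Shu \cite{CGS} for Hadwiger--Debrunner numbers. Their configurations have an unbounded number of points on a hyperplane, so they do not bound $\alpha_{d,s}(N)$.

Throughout, $[n]=\{1,\dots,n\}$, a \emph{$j$-flat} is an affine subspace of dimension $j$, and logarithms have base two. For a finite set $\Gamma$, we write $\Gamma_p$ for the random subset that contains each element independently with probability $p$. Implied constants may depend on the fixed parameters.

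\section{Supersaturation and counting in the grid}\label{sec:lemmas}

This section collects the lemmas used in the rest of the paper. For $k\geq5$, let $E_k$ be the following equation in $k$ variables from $\mathbb{Z}^D$:
\begin{align*}
y_1+\dots+y_r&=z_1+\dots+z_r &&\text{if $k=2r$,}\\
x_1+x_2-2x_3&=(y_1+\dots+y_r)-(z_1+\dots+z_r) &&\text{if $k=2r+3$.}
\end{align*}
The coefficients of $E_k$ are non-zero and sum to zero, so $k$ distinct points that solve it are affinely dependent. Put
\begin{equation*}
\theta=0\ \text{ if $k$ is even},\qquad \theta=\frac{2}{k-3}\ \text{ if $k$ is odd}.
\end{equation*}

\begin{lemma}\label{supersaturation}
Let $k\geq5$ and $M=n^D$. If $U\subset[n]^D$ has size $\rho M>0$, then $E_k$ has at least $k^{-2D}\rho^{\theta}|U|^k/M$ solutions in $U^k$.
\end{lemma}

Some loss is to be expected for odd $k$: over finite fields, Fox, Pham and Zhao \cite{FPZ} showed that such equations never have the Sidorenko property. Polynomial bounds for equations of genus at least two, which include $E_k$, were obtained by Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM}. What matters here is the small value of $\theta$. The proof uses conditionally independent resampling, a standard device in entropy arguments (see \cite{Tao}).

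\begin{proof}
If $k=2r$, then a sum of $r$ points of $U$ takes at most $r^DM$ values, and the Cauchy--Schwarz inequality gives at least $|U|^k/(r^DM)$ solutions.

Now let $k=2r+3$, so that $\theta=1/r$. Let $Y_1,Y_2,\dots$ be independent and uniform on $U$. Write $S_i=Y_1+\dots+Y_i$, $S=S_r$ and $X=Y_{r+1}$, and let $H$ denote Shannon entropy. Each of $S+X$ and $S-X$ takes at most $k^DM$ values, so
\begin{equation}\label{eq:range}
H(S\pm X)\leq\log(k^DM).
\end{equation}

\begin{claim}\label{coupling}
The logarithm of the number of solutions is at least
\begin{equation*}
k\log|U|+H(S)-H(S+X)-H(S-X).
\end{equation*}
\end{claim}
\begin{proof}[Proof of Claim]
Let $(T,x_3)$ have the same distribution as $(S,X)$. Given $(T,x_3)$, choose $(y_1,\dots,y_r,x_1)$ and $(z_1,\dots,z_r,x_2)$ independently, each uniformly among the elements of $U^{r+1}$ that satisfy the respective equation
\begin{equation*}
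y_1+\dots+y_r-x_1=T-x_3,\qquad z_1+\dots+z_r+x_2=T+x_3.
\end{equation*}
Subtracting one equation from the other shows that these $k$ points solve $E_k$. The solution determines $T$, so its entropy is the joint entropy of all the variables.

For $v\in\mathbb{Z}^D$, the equation $y_1+\dots+y_r-x_1=v$ has $|U|^{r+1}\,\mathbb{P}[S-X=v]$ solutions in $U^{r+1}$. Since $T-x_3$ is distributed as $S-X$, the first tuple has conditional entropy $(r+1)\log|U|-H(S-X)$ given $(T,x_3)$. In the same way, the second has conditional entropy $(r+1)\log|U|-H(S+X)$. Adding $H(T,x_3)=H(S)+\log|U|$ gives the expression in the claim. The entropy of a random solution is at most the logarithm of the number of solutions.
\end{proof}

It remains to bound $H(S+X)-H(S)$, for which we use an observation of Kaimanovich and Vershik \cite{KV}. The increment $H(S_{i+1})-H(S_i)$ equals the mutual information between $Y_1$ and $S_{i+1}$. As $Y_1\to S_{i+1}\to S_{i+2}$ is a Markov chain, the increments are non-increasing in $i$. Hence, by \eqref{eq:range},
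\begin{equation*}
H(S+X)-H(S)\leq\frac{H(S_{r+1})-H(S_1)}{r}\leq\frac1r\log\frac{k^D}{\rho}.
\end{equation*}
Substituting this and \eqref{eq:range} into Claim~\ref{coupling} proves the lemma.
\end{proof}

We also need an upper bound on the number of tuples that lie on a flat.

\begin{lemma}\label{count}
Fix integers $j\geq1$ and $D\geq t\geq j+2$. The grid $[n]^D$ has $O(n^{(j+1)D})$ subsets of size $t$ that lie on a $j$-flat.
\end{lemma}
\begin{proof}
Katznelson \cite{Katz} proved that, for fixed $D>a>i\geq1$, the number of $D\times a$ integer matrices of rank $i$ and norm at most $L$ is $O(L^{iD})$. Choose one point of the subset, in $n^D$ ways. Its differences with the other points form a $D\times(t-1)$ integer matrix of norm $O(n)$ and rank between $1$ and $j$.
\end{proof}

The next lemma is the usual deletion argument.

\begin{lemma}\label{deletion}
Let $\mathcal{B}$ be a family of subsets of a finite set $\Gamma$. Suppose that $p|\Gamma|\geq16$ and $\sum_{B\in\mathcal{B}}p^{|B|}\leq p|\Gamma|/16$. Then, with probability at least $1/2$, the set $\Gamma_p$ has a subset of size at least $p|\Gamma|/4$ that contains no member of $\mathcal{B}$.
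\end{lemma}
\begin{proof}
By Chebyshev's inequality, $|\Gamma_p|<p|\Gamma|/2$ with probability at most $1/4$. By Markov's inequality, $\Gamma_p$ contains more than $p|\Gamma|/4$ members of $\mathcal{B}$ with probability at most $1/4$. If neither event occurs, remove one point from each such member.
\end{proof}

\begin{lemma}\label{sample}
For fixed $d,s\geq2$ there is $\eta\in(0,1)$ with the following property. Let $n$ be large, and put $\Gamma=[n]^{d+s}$, $M=|\Gamma|$, $K=M^{s/(d+s-1)}$ and $p=\eta K/M$. Then, with probability at least $1/2$, the set $\Gamma_p$ has a subset of size at least $\eta K/4$ with no $d+s$ points on a $(d-1)$-flat.
\end{lemma}
\begin{proof}
By Lemma~\ref{count} there are $O(M^d)$ forbidden $(d+s)$-sets, and $p^{d+s}M^d=\eta^{d+s-1}pM$. Hence Lemma~\ref{deletion} applies when $\eta$ is small.
\end{proof}

Finally, as in \cite{BS,SZ}, examples in high dimension can be projected to $\mathbb{R}^d$.

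\begin{lemma}\label{projection}
Let $V\subset\mathbb{R}^D$ be a finite set with no $d+s$ points on a $(d-1)$-flat, and let $m\geq d+1$. Suppose that every $m$-element subset of $V$ contains an affinely dependent set of size at most $d+1$. Then $\alpha_{d,s}(N)<m$ for all $N\leq|V|$.
\end{lemma}
\begin{proof}
Under a generic linear map $\mathbb{R}^D\to\mathbb{R}^d$, every affinely independent set of at most $d+1$ points of $V$ stays affinely independent. Such a map is injective on $V$, and its image has no $d+s$ points on a hyperplane. Affine dependences are preserved, so among any $m$ points of the image some $d+1$ lie on a hyperplane. Now take any $N$ points of the image.
\end{proof}

\section{Proof of Theorem~\ref{main} for $d\geq4$}\label{sec:high}

For a $k$-uniform hypergraph $\mathcal{H}$, let $v(\mathcal{H})$ and $e(\mathcal{H})$ be its numbers of vertices and edges. Let $\Delta_i(\mathcal{H})$ be the largest number of edges through a set of $i$ vertices. We use the container lemma of \cite[Theorem~4.2]{MS}, in the form given in \cite[Lemma~3.1]{SZ}.

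\begin{lemma}\label{containers}
For every $k\geq2$ there is $c\in(0,1)$ such that the following holds. Let $\mathcal{H}$ be a $k$-uniform hypergraph with at least one edge, and let $0<\tau<1/2$. Suppose that
\begin{equation*}
\Delta_i(\mathcal{H})\leq c\,\tau^{i-1}\frac{e(\mathcal{H})}{v(\mathcal{H})}\qquad\text{for $2\leq i\leq k$.}
\end{equation*}
Then there is a family $\mathcal{C}$ of vertex sets with $\log|\mathcal{C}|\leq c^{-1}\tau\,v(\mathcal{H})\log(1/\tau)$ such that each independent set lies in a member of $\mathcal{C}$, and each member of $\mathcal{C}$ spans at most $(1-c)e(\mathcal{H})$ edges.
\end{lemma}

Parts (b) and (c) of Theorem~\ref{main} both come from the next statement.

\begin{theorem}\label{maink}
Fix $k\geq5$, let $\theta$ be as in Section~\ref{sec:lemmas}, and put
\begin{equation*}
\mu=\frac{k/2+\theta}{k-1+\theta},\qquad M=n^{k+1},\qquad K=M^{2/k}.
\end{equation*}
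For every large $n$, there is a set $V\subset[n]^{k+1}$ of size $\Omega(K)$ with no $k+1$ points on a $(k-2)$-flat, such that every subset of $V$ in which no $k$ distinct points solve $E_k$ has size $O(K^{\mu}\log^2K)$.
\end{theorem}

We first deduce the two bounds.

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Take $k=d+1$. Given a large $N$, choose $n$ so that $|V|\geq N$ and $K=O(N)$. Lemma~\ref{projection} gives $\alpha_d(N)=O(N^\mu\log^2N)$. If $d$ is odd, then $\theta=0$ and $\mu=\frac12+\frac1{2d}$. If $d$ is even, then $\theta=\frac2{d-2}$ and
\begin{equation*}
\mu=\frac{(d+1)(d-2)+4}{2d(d-2)+4}=\frac12+\frac{d}{2(d^2-2d+2)}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maink}]
Let $\mathcal{H}$ be the $k$-uniform hypergraph on $\Gamma=[n]^{k+1}$ whose edges are the $k$-sets that solve $E_k$ in some order. Put $\rho_0=K^{\mu-1}$. We will use two relations:
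\begin{equation}\label{eq:relations}
K^{(k-1)\mu}\rho_0^{\theta}=M\qquad\text{and}\qquad K^{\mu}\rho_0^{1+\theta}\geq1.
\end{equation}
The first is the definition of $\mu$, since $M=K^{k/2}$. The second says that $(1+\theta)(k/2-1)\leq k/2+\theta$, or equivalently $\theta(k-4)\leq2$, which holds for both values of $\theta$.

\begin{claim}\label{check}
There is a constant $A=A(k)$ such that, for every $U\subset\Gamma$ with $|U|\geq\rho_0M$, the induced hypergraph $\mathcal{H}[U]$ satisfies the hypotheses of Lemma~\ref{containers} with $\tau=AK^\mu/|U|$.
\end{claim}
\begin{proof}[Proof of Claim]
By Lemma~\ref{supersaturation}, $E_k$ has $\Omega(\rho_0^\theta|U|^k/M)$ solutions in $U^k$. Any $k-1$ of the variables determine the last one, so at most $k^2|U|^{k-2}$ solutions have two equal variables. These are negligible, because \eqref{eq:relations} gives
\begin{equation*}
\rho_0^\theta|U|^2/M\geq\rho_0^{2+\theta}M\geq K^{-\mu}\rho_0M=K^{k/2-1}.
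\end{equation*}
Thus $e(\mathcal{H}[U])\geq c_1\rho_0^\theta|U|^k/M$ for a constant $c_1\in(0,1)$. Take $A=k!/(cc_1)$. For $2\leq i\leq k$ we get
\begin{equation*}
c\,\tau^{i-1}\frac{e(\mathcal{H}[U])}{|U|}\geq k!\,K^{(i-1)\mu}\rho_0^\theta\,\frac{|U|^{k-i}}{M}.
\end{equation*}
For $i=k$, the right side equals $k!$ by \eqref{eq:relations}, while $\Delta_k(\mathcal{H}[U])\leq1$. For $2\leq i<k$, it is at least
\begin{equation*}
k!\,K^\mu\rho_0^{1+\theta}|U|^{k-1-i}\geq k!\,|U|^{k-1-i}.
\end{equation*}
This bounds $\Delta_i(\mathcal{H}[U])$: there are at most $k!$ ways to assign $i$ given points to variables, and choosing $k-1-i$ further variables determines the solution. Lastly, $\tau\leq AK^{1-k/2}<1/2$ for large $n$.
\end{proof}

Start with the family $\{\Gamma\}$. In each round, replace every member $U$ of size at least $\rho_0M$ by the family that Lemma~\ref{containers} gives for $\mathcal{H}[U]$. This family has $2^{O(K^\mu\log K)}$ members, each spanning at most $(1-c)e(\mathcal{H}[U])$ edges. Since $e(\mathcal{H})\leq M^k$ and every set that we replace spans an edge, the process stops after $O(\log K)$ rounds. We obtain a family $\mathfrak{C}$ such that every independent set of $\mathcal{H}$ lies in one of its members, each member has size less than $\rho_0M$, and
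\begin{equation*}
\log|\mathfrak{C}|\leq C_1K^\mu\log^2K
\end{equation*}
for a constant $C_1\geq1$.

Let $p=\eta K/M$ be given by Lemma~\ref{sample} with $d=k-1$ and $s=2$, and let $m=\lceil2C_1K^\mu\log^2K\rceil$. As $p\rho_0M\leq K^\mu$, the expected number of independent $m$-sets of $\mathcal{H}$ inside $\Gamma_p$ is at most
\begin{equation*}
\sum_{C\in\mathfrak{C}}\binom{|C|}{m}p^m\leq2^{m/2}\left(\frac{eK^\mu}{m}\right)^m=o(1).
\end{equation*}
So, with positive probability, $\Gamma_p$ contains no such set and also satisfies the conclusion of Lemma~\ref{sample}. The subset given by that lemma is the required $V$.
\end{proof}

\section{Proof of Theorem~\ref{main} for $d=3$}\label{sec:three}

A set $S\subset\mathbb{Z}^D$ is a \emph{Sidon set} if the differences $x-y$, for ordered pairs of distinct $x,y\in S$, are all different. A set that is not Sidon contains an affinely dependent set of size at most four. A $j$-flat contains at most $2^j$ points of $\{0,1\}^D$, because some $j$ coordinates determine its points. In particular, the cube has no five coplanar points. Cohen, Litsyn and Z\'emor \cite{CLZ} showed that its Sidon subsets have size at most $2^{(0.5753+o(1))D}$, so Lemma~\ref{projection} already gives $\alpha_3(N)\leq N^{0.5753+o(1)}$. We do not use this bound. To reach $5/9$, we place a random subset of a grid over each vertex of the cube.

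In this section $R$ is a large integer, and
\begin{equation*}
n=2^R,\qquad Q=\{0,1\}^{15R},\qquad\Gamma=Q\times[n]^6.
\end{equation*}
Thus $|Q|=n^{15}$ and $|\Gamma|=n^{21}$. Let $\pi$ be the projection onto the first $15R$ coordinates. The sets $\{a\}\times[n]^6$ with $a\in Q$ are called \emph{fibres}.

\begin{theorem}\label{main3}
For every large $R$, there is a set $V\subset\Gamma$ of size $\Omega(n^{18})$ with no five coplanar points and no Sidon subset of size $n^{10}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Given a large $N$, choose $R$ so that $|V|\geq N$ and $n^{18}=O(N)$. Lemma~\ref{projection} gives $\alpha_3(N)<n^{10}=O(N^{5/9})$.
\end{proof}

To prove Theorem~\ref{main3}, we adapt the way Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS} count Sidon sets. It rests on the following form \cite[Lemma~3.1]{KLRS} of the method of Kleitman and Winston \cite{KW}.

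\begin{lemma}\label{KW}
Let $G$ be a graph on $v$ vertices, let $q$ and $u$ be positive integers, and let $0\leq\beta\leq1$ satisfy $u\geq e^{-\beta q}v$. Suppose that every vertex set $U$ with $|U|\geq u$ spans at least $\beta\binom{|U|}{2}$ edges. Then, for $t\geq q$, the graph $G$ has at most $\binom vq\binom u{t-q}$ independent sets of size $t$.
\end{lemma}

The difference set $Z=\Gamma-\Gamma$ is much larger than $\Gamma$, so counting all differences equally would be wasteful. We give more weight to pairs that are close in the cube, using the averaging over Hamming spheres familiar from the Elias--Bassalygo bound \cite{Bass}. For $a\in Q$, let $\Sigma(a)$ be the set of points of $Q$ at Hamming distance exactly $R$ from $a$. Put $A=\binom{15R}{R}$ and $\lambda=A/|Q|$. For $x,y\in\Gamma$, define
\begin{equation*}
w(x-y)=\frac{|\Sigma(\pi x)\cap\Sigma(\pi y)|}{A}.
\end{equation*}
This depends only on the number of non-zero entries of $\pi(x-y)$, so it defines a function $w:Z\to[0,1]$. Let $W_1=\sum_{z\in Z}w(z)$ and $W_2=\sum_{z\in Z}w(z)^2$.

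\begin{lemma}\label{weights}
Every $T\subset\Gamma$ satisfies $\sum_{x,y\in T}w(x-y)\geq\lambda|T|^2$. Moreover, for large $R$,
\begin{equation*}
\lambda\geq1.23^Rn^{-10},\qquad W_1\leq64\cdot150^Rn^6,\qquad W_2\leq64\cdot24^Rn^6.
\end{equation*}
\end{lemma}
\begin{proof}
For $b\in Q$, let $t_b$ be the number of $x\in T$ with $b\in\Sigma(\pi x)$. Then $\sum_bt_b=A|T|$, and the Cauchy--Schwarz inequality gives
\begin{equation*}
\sum_{x,y\in T}w(x-y)=\frac1A\sum_{b\in Q}t_b^2\geq\frac{A|T|^2}{|Q|}=\lambda|T|^2.
\end{equation*}

We have $A\geq(15^{15}/14^{14})^R/(15R+1)$ and $15^{15}/14^{14}>39.407$, so $A\geq39.4^R$ for large $R$. Since $|Q|=32^Rn^{10}$ and $39.4/32>1.23$, the bound on $\lambda$ follows.

The weight $w(z)$ vanishes unless $\pi z$ has exactly $2i$ non-zero entries for some $0\leq i\leq R$. In that case it equals
\begin{equation*}
w_i=\frac1A\binom{2i}{i}\binom{15R-2i}{R-i}.
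\end{equation*}
There are at most $(2n)^64^i\binom{15R}{2i}$ such $z\in Z$, and expanding the factorials shows that $\binom{15R}{2i}w_i=\binom Ri\binom{14R}i$. Therefore
\begin{equation*}
W_1\leq64n^6\sum_i4^i\binom Ri\binom{14R}i,\qquad W_2\leq64n^6\sum_i4^i\binom Ri\binom{14R}iw_i.
\end{equation*}
For $\xi,\zeta>0$, the binomial theorem gives
\begin{equation}\label{eq:binomial}
\sum_i(\xi\zeta)^i\binom Ri\binom{14R}i\leq(1+\xi)^R(1+\zeta)^{14R}.
\end{equation}
Taking $\xi=52$ and $\zeta=1/13$ proves the bound on $W_1$, because $53\,(14/13)^{14}<149.6$.

For $W_2$, use $\binom{2i}i\leq4^i$ and $\binom{15R-2i}{R-i}\leq64^{R-i}(65/64)^{15R}$. These give
\begin{equation*}
w_i\leq A^{-1}16^{-i}\big(64\,(65/64)^{15}\big)^R.
\end{equation*}
Now \eqref{eq:binomial} with $\xi=4$ and $\zeta=1/16$ yields
\begin{equation*}
W_2\leq\frac{64n^6}{A}\Big(320\,(17/16)^{14}(65/64)^{15}\Big)^R.
\end{equation*}
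The quantity in brackets is less than $944$, and $944<24\cdot39.4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $p=\eta n^{-3}$, where $\eta\in(0,1)$ is a small constant, so that $p|\Gamma|=\eta n^{18}$. Let $\mathcal{B}$ consist of all collinear triples and all coplanar $5$-sets that lie inside a single fibre.

\begin{claim}\label{coplanar}
Any five coplanar points of $\Gamma$ contain a member of $\mathcal{B}$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $P$ be a plane through the five points. If $\pi(P)$ were a plane, then $\pi$ would be injective on $P$, and $Q$ would have five coplanar points. If $\pi(P)$ is a line, then it contains at most two points of $Q$, so three of the five points have the same image. These three lie in one fibre, and they are collinear because the preimage in $P$ of a point is a line. If $\pi(P)$ is a point, then all five lie in one fibre.
\end{proof}

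By Lemma~\ref{count}, each fibre has $O(n^{12})$ collinear triples and $O(n^{18})$ coplanar $5$-sets. Hence
\begin{equation*}
\sum_{B\in\mathcal{B}}p^{|B|}=O\big(n^{15}(p^3n^{12}+p^5n^{18})\big)=O(\eta^3n^{18}).
\end{equation*}
Fix $\eta$ small enough for Lemma~\ref{deletion} to apply. With probability at least $1/2$, the set $\Gamma_p$ then has a subset $V$ of size at least $\eta n^{18}/4$ with no five coplanar points. It remains to show that, with probability $1-o(1)$, the set $\Gamma_p$ contains no Sidon set of size $m=n^{10}=1024^R$.

Put $\sigma=R^{-2}$ and $\kappa=\sigma\lambda m/4$. By Lemma~\ref{weights}, $\kappa\geq1.23^R/(4R^2)$, which tends to infinity. For $F\subset\Gamma$, let
\begin{equation*}
\Gamma(F)=\Big\{x\in\Gamma\setminus F:\ \sum_{f\in F}w(x-f)\geq\kappa\Big\}.
\end{equation*}

\begin{claim}\label{seed}
Every $m$-element set $S\subset\Gamma$ has a subset $F$ with $|F|\leq2\sigma m$ and $|S\cap\Gamma(F)|\geq m/4$.
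\end{claim}
\begin{proof}[Proof of Claim]
Let $T$ be the set of $x\in S$ with $\sum_{y\in S}w(x-y)<\lambda m/2$. Lemma~\ref{weights} gives $\lambda|T|^2\leq|T|\lambda m/2$, so $|T|\leq m/2$.

Take $F=S_\sigma$ at random, and fix $x\in S\setminus T$. The sum $\sum_{f\in F}w(x-f)$ has mean at least $2\kappa$. Its variance is at most its mean, since $0\leq w\leq1$. By Chebyshev's inequality, $x\notin\Gamma(F)$ with probability at most $2/\kappa+\sigma=o(1)$. By Markov's inequality, $\Gamma(F)$ contains at least half of $S\setminus T$ with probability $1-o(1)$, and $|F|\leq2\sigma m$ with probability at least $1/2$. So some $F$ has both properties.
\end{proof}

For a Sidon set $F\subset\Gamma$, let $G_F$ be the graph on $\Gamma(F)$ in which distinct $x$ and $y$ are adjacent when $x-y\in F-F$. If $S\supset F$ is a Sidon set, then $S\cap\Gamma(F)$ is independent in $G_F$. Put
\begin{equation*}
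u=1000^Rn^3\qquad\text{and}\qquad\beta=1020^{-R}.
\end{equation*}

\begin{claim}\label{dense}
Every $U\subset\Gamma(F)$ with $|U|\geq u$ spans at least $\beta\binom{|U|}2$ edges of $G_F$.
\end{claim}
\begin{proof}[Proof of Claim]
We have $8\cdot150/1.23<976$ and $64\cdot24/1.23^2<1016$. So, for large $R$, Lemma~\ref{weights} gives
\begin{equation}\label{eq:parameters}
\frac{2W_1}{\kappa}\leq u\qquad\text{and}\qquad\frac{\kappa^2}{4W_2}\geq\beta.
\end{equation}
For $z\in Z$, let $\nu(z)$ be the number of pairs $(x,f)\in U\times F$ with $x-f=z$. Two different pairs $(x,f)$ and $(y,g)$ with the same difference give an edge $xy$, as $x-y=f-g\neq0$. Since $F$ is Sidon, this edge determines $f$ and $g$. Thus $U$ spans at least $\sum_z\binom{\nu(z)}2$ edges.

Write $\nu'(z)=\max\{\nu(z)-1,0\}$. The definition of $\Gamma(F)$ gives $\sum_zw(z)\nu(z)\geq\kappa|U|$. By \eqref{eq:parameters},
\begin{equation*}
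\sum_zw(z)\nu'(z)\geq\kappa|U|-W_1\geq\frac{\kappa|U|}{2}.
\end{equation*}
The Cauchy--Schwarz inequality and \eqref{eq:parameters} now give
\begin{equation*}
\sum_z\binom{\nu(z)}2\geq\frac12\sum_z\nu'(z)^2\geq\frac{\kappa^2|U|^2}{8W_2}\geq\beta\binom{|U|}2.\qedhere
\end{equation*}
\end{proof}

Let $q=\lceil\sigma m\rceil$ and $t=m/4$. Since $\beta q\geq(1024/1020)^R/R^2$ and $|\Gamma|=2^{21R}$, we have $e^{-\beta q}|\Gamma|\leq u$. By Lemma~\ref{KW} and Claim~\ref{dense}, each graph $G_F$ has at most $|\Gamma|^q\binom u{t-q}$ independent sets of size $t$.

Suppose that $\Gamma_p$ contains a Sidon set of size $m$. By Claim~\ref{seed}, it then contains an independent $t$-set of $G_F$ for some Sidon set $F$ with $|F|\leq2q$. There are at most $|\Gamma|^{2q}$ such sets $F$, so this event has probability at most
\begin{equation*}
|\Gamma|^{3q}\binom u{t-q}p^t\leq2^{63Rq}\left(\frac{eup}{t-q}\right)^{t-q}.
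\end{equation*}
Here $63Rq=O(m/R)$, $t-q\geq m/5$, and $up\leq1000^R=o(m)$. The probability is therefore $o(1)$, which finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{second}}\label{sec:second}

A set of integers is a \emph{$B_h$-set} if different multisets of $h$ of its elements have different sums. We use the main result of Dellamonica, Kohayakawa, Lee, R\"odl and Samotij \cite{DKLRS}.

\begin{lemma}\label{Bh}
Fix $h\geq2$ and $\epsilon>0$. If $L$ is large and $t\geq L^{1/(2h-1)+\epsilon}$, then $[L]$ has at most $(L/t^{h-\epsilon})^t$ subsets of size $t$ that are $B_h$-sets.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $\Gamma$, $M$, $K$ and $p$ be as in Lemma~\ref{sample}, and put $D=d+s$ and $L=(hn)^D=O(M)$. The linear map
\begin{equation*}
\varphi(x)=\sum_{i=1}^Dx_i(hn)^{i-1}
\end{equation*}
is injective on $[hn]^D$ and sends $\Gamma$ into $[L]$. Call $S\subset\Gamma$ \emph{free} if all its subsets of size at most $d+1$ are affinely independent. If $S$ is free, then $\varphi(S)$ is a $B_h$-set. Indeed, two different $h$-element multisets with the same sum would give an affine dependence among at most $2h\leq d+1$ points of $S$.

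Fix $0<\epsilon<1$ and let
\begin{equation*}
t=\left\lceil\max\left\{L^{\frac1{2h-1}+\epsilon},\ (2pL)^{\frac1{h-\epsilon}}\right\}\right\rceil.
\end{equation*}
By Lemma~\ref{Bh}, the expected number of free $t$-sets in $\Gamma_p$ is at most $(pL/t^{h-\epsilon})^t\leq2^{-t}=o(1)$. Lemma~\ref{sample} then gives a set $V$ of size $\Omega(K)$ with no $d+s$ points on a $(d-1)$-flat and no free subset of size $t$.

Since $L=O(K^{(d+s-1)/s})$ and $pL=O(K)$, we have $t=O(K^{\gamma+O(\epsilon)})$. Given a large $N$, choose $n$ so that $|V|\geq N$ and $K=O(N)$. Lemma~\ref{projection} gives $\alpha_{d,s}(N)=O(N^{\gamma+O(\epsilon)})$, and $\epsilon$ can be taken arbitrarily small.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

1. The exponent $\frac12+\frac1{2d}$ is the limit of the sampling in Lemma~\ref{sample} with $s=2$. By Lemma~\ref{count}, the expected number of $(d+1)$-sets of $\Gamma_p$ that lie on a $(d-1)$-flat is $O(p^{d+1}M^d)=O(K^{(d+1)/2})$. If $N$ points of $\mathbb{R}^d$ span $O(N^{(d+1)/2})$ such sets, then Lemma~\ref{deletion} finds $\Omega(N^{\frac12+\frac1{2d}})$ of them in general position. So any smaller exponent requires a configuration with more dependent tuples. Section~\ref{sec:three} provides one for $d=3$, and we have not found an analogue in higher dimensions.

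\begin{problem}
Is there a $d\geq4$ for which $\alpha_d(N)\leq N^{\frac12+\frac1{2d}-\delta}$ holds with some $\delta>0$ and all large $N$?
\end{problem}

\medskip

\noindent 2. We chose the constants in Section~\ref{sec:three} for ease of checking, and the numerical inequalities there have a little room to spare. However, every set of $N$ integers has a Sidon subset of size $\Omega(N^{1/2})$, by a theorem of Koml\'os, Sulyok and Szemer\'edi \cite{KSS}, and the same follows for lattice points. An argument that uses only the Sidon property therefore cannot go below the exponent $1/2$.

\begin{problem}
Is $\alpha_3(N)\leq N^{1/2+o(1)}$?
\end{problem}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BS} J.~Balogh and J.~Solymosi. On the number of points in general position in the plane. \emph{Discrete Anal.} 2018:16, 20 pp.

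\bibitem{Bass} L.~A. Bassalygo. New upper bounds for error correcting codes. \emph{Problemy Peredachi Informatsii} 1 (1965), 41--44.

\bibitem{CTW} J.~Cardinal, C.~D. T\'oth and D.~R. Wood. General position subsets and independent hyperplanes in $d$-space. \emph{J. Geom.} 108 (2017), 33--43.

\bibitem{CGS} W.~Chen, G.~Ge and Y.~Shu. Hadwiger--Debrunner numbers from rainbow Tur\'an numbers and beyond. arXiv:2611.19281, 2026.

\bibitem{CLZ} G.~Cohen, S.~Litsyn and G.~Z\'emor. Binary $B_2$-sequences: a new upper bound. \emph{J. Combin. Theory Ser. A} 94 (2001), 152--155.

\bibitem{DKLRS} D.~Dellamonica Jr., Y.~Kohayakawa, S.~J. Lee, V.~R\"odl and W.~Samotij. The number of $B_h$-sets of a given cardinality. \emph{Proc. Lond. Math. Soc.} 116 (2018), 629--669.

\bibitem{Erdos} P.~Erd\H os. On some metric and combinatorial geometric problems. \emph{Discrete Math.} 60 (1986), 147--153.

\bibitem{FPZ} J.~Fox, H.~T. Pham and Y.~Zhao. Common and Sidorenko linear equations. \emph{Q. J. Math.} 72 (2021), 1223--1234.

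\bibitem{Furedi} Z.~F\"uredi. Maximal independent subsets in Steiner systems and in planar sets. \emph{SIAM J. Discrete Math.} 4 (1991), 196--199.

\bibitem{GHIM} A.~Gir\~ao, E.~Hurley, F.~Illingworth and L.~Michel. Abundance: asymmetric graph removal lemmas and integer solutions to linear equations. arXiv:2310.18202, 2023.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem{Katz} Y.~R. Katznelson. Integral matrices of fixed rank. \emph{Proc. Amer. Math. Soc.} 120 (1994), 667--675.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KLRS} Y.~Kohayakawa, S.~J. Lee, V.~R\"odl and W.~Samotij. The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers. \emph{Random Structures Algorithms} 46 (2015), 1--25.

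\bibitem{KSS} J.~Koml\'os, M.~Sulyok and E.~Szemer\'edi. Linear problems in combinatorial number theory. \emph{Acta Math. Acad. Sci. Hungar.} 26 (1975), 113--121.

\bibitem{Mil} L.~Mili\'cevi\'c. Sets in almost general position. \emph{Combin. Probab. Comput.} 26 (2017), 720--745.

\bibitem{MS} R.~Morris and D.~Saxton. The number of $C_{2\ell}$-free graphs. \emph{Adv. Math.} 298 (2016), 534--580.

\bibitem{RN} O.~Roche-Newton. A general-position problem for planar line arrangements. arXiv:2607.25742, 2026.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{SZ} A.~Suk and J.~Zeng. On higher dimensional point sets in general position. arXiv:2211.15968.

\bibitem{Tao} T.~Tao. Sumset and inverse sumset theory for Shannon entropy. \emph{Combin. Probab. Comput.} 19 (2010), 603--639.

\end{thebibliography}
}

\end{document}
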